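\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\vep}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title[Local subexponentiality and first return probabilities]
{Local subexponentiality and first return probabilities on transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Tang's conjecture that, for simple random walk on any transient
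vertex-transitive graph, the ratio of the first return probability to the
return probability converges to an explicit positive constant. The result holds
for all irreducible symmetric invariant walks on such a graph, with no moment
assumption. We also determine the countable groups on which it holds for every
transient symmetric walk. The proof shows that the normalized return
probabilities are locally subexponential, using monotonicity in place of a local
limit theorem. As an application we obtain the law of large numbers for the range
of the random walk bridge on every infinite vertex-transitive graph, a problem
proposed by Benjamini, Izkovsky and Kesten.
\end{abstract}
\keywords{first return probability, vertex-transitive graph, local
subexponentiality, compound geometric distribution, random walk bridge, range}
\subjclass[2010]{60B15, 60J10, 60G50, 05C81}
\maketitle

\section{Introduction}
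Let $u_n$ be the probability that a random walk is at its starting point at time
$n$, and let $f_n$ be the probability that its first return occurs at time $n$
(so $f_0=0$). Write $\rho=\limsup_n u_n^{1/n}$ for the spectral radius and put
\[
 U=\sum_{n=0}^\infty u_n\rho^{-n},\qquad \theta=\sum_{n=1}^\infty f_n\rho^{-n}.
\]
When $U<\infty$, the renewal equation gives $1-\theta=1/U$. This paper concerns
the relation
\begin{equation}
\label{eq:main}
 \lim_{n\to\infty}\frac{f_n}{u_n}=(1-\theta)^2>0 .
\end{equation}
Here and below, $n\to\infty$ along multiples of the period of the walk. The
meaning of \eqref{eq:main} is that a long loop consists of one big excursion,
preceded and followed by a few short ones.

Doney and Korshunov \cite{DK} proved \eqref{eq:main} for asymptotically stable
transient walks on integer lattices, and Gou\"ezel \cite{Gouezel} found the
asymptotics of $f_n$ on hyperbolic groups. Tang \cite{Tang} conjectured that for
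simple random walk on \emph{every} transient vertex-transitive graph,
$(\mathrm{i})$ $f_n$ and $u_n$ have the same order, and indeed $(\mathrm{ii})$
the limit \eqref{eq:main} holds. He verified this for several classes of
examples. For graphs with a closed transitive nonunimodular group of
automorphisms he proved the weaker bound $f_n\ge u_n/(cn^c)$.

A related problem is due to Benjamini, Izkovsky and Kesten \cite{BIK}, who asked
for the first order behavior of the number of vertices visited by the random walk
bridge on a vertex-transitive graph. They found it under regularity assumptions
on $u_n$ and in examples such as regular trees. Table \ref{table1} lists the
closest earlier results. To our knowledge, both problems have remained open in
general, even for Cayley graphs.

\begin{table}[htb]
\centering
\caption{Earlier results and the general case}
\label{table1}
{\small\renewcommand\arraystretch{1.4}
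\begin{tabular}{|l||c|c|}\hline
 & limit of $f_n/u_n$ & range of the bridge\\ \hline\hline
integer lattices & \cite{DK} & \cite{BIK}\\ \hline
trees, hyperbolic groups & \cite{Gouezel} & \cite{BIK} (regular trees)\\ \hline
graphs with regular decay of $u_n$ & \cite{Tang} & \cite{BIK}\\ \hline
nonunimodular graphs & \cite{Tang} (polynomial lower bound) & \\ \hline
all transient transitive graphs & Corollary \ref{cor:graph} &
Theorem \ref{thm:range}\\ \hline
\end{tabular}}
\end{table}

The known cases of \eqref{eq:main} rest on two-sided estimates of $u_n$. No such
estimates are available in general. Unusual local limit theorems already occur on
free products of lattices \cite{DPT}, and on amenable groups $-\log u_n$ can
oscillate between different powers of $n$ \cite{BZ}.

We take our approach from Matsui and Watanabe \cite{MW}. They transfer local
subexponentiality in both directions between a compound distribution and its jump
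distribution, and they control convolutions by monotonic-type conditions instead
of explicit asymptotics. In our setting $u_n\rho^{-n}/U$ is a compound geometric
distribution with jump distribution $f_n\rho^{-n}/\theta$. It therefore suffices
to show that the former is locally subexponential
(Section \ref{sec:relations}).

Symmetry of the walk supplies the monotonicity, which we use on a finite time
interval. We tilt $u_{2j}$ by the largest exponential factor that leaves it
non-increasing on that interval. The new ingredient is a three-point inequality
for the tilted transition kernels. Combined with monotonicity, it bounds the
tilted sequence by a summable one that does not depend on the interval
(Section \ref{sec:kernels}).

The main results are stated in Section \ref{sec:main}. They prove both of the
conjectures above, without unimodularity or moment assumptions, and they
characterize the groups on which \eqref{eq:main} holds for all transient
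symmetric walks. Section \ref{sec:application} treats the returns and the range
of the bridge. The proofs are collected in Sections \ref{sec:proofs} and
\ref{sec:proofs:main}.

We end the introduction with definitions. Write $\Z_+=\{0,1,\dots\}$ and
$F\{n\}$ for the mass of a distribution $F$ at $n$. For distributions on $\Z_+$
and $\Delta=(0,1]$, the classes of Asmussen, Foss and Korshunov \cite{AFK} take
the following form.

\begin{definition}
Let $F$ be a distribution on $\Z_+$.\\
$(\mathrm{i})$ $F\in\call_\Delta$ if $F\{n\}>0$ for all large $n$ and
$F\{n+1\}\sim F\{n\}$.\\
$(\mathrm{ii})$ $F\in\cals_\Delta$ if $F\in\call_\Delta$ and
$F^{*2}\{n\}\sim 2F\{n\}$. We then call $F$ locally subexponential.
\end{definition}

\begin{definition}
Let $(X_n)$ be an irreducible Markov chain on a countable set $V$, started at
$o\in V$, whose transition matrix $P$ is symmetric.\\
$(\mathrm{i})$ The chain is a homogeneous walk if some group $\Gamma$ acts
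transitively on $V$ with $P(\gamma x,\gamma y)=P(x,y)$ for all
$\gamma\in\Gamma$ and $x,y\in V$.\\
$(\mathrm{ii})$ A homogeneous walk belongs to the class $\calc$ if $V$ carries a
$\Gamma$-invariant locally finite graph, not necessarily connected, of at least
cubic growth. This means that, for some $c>0$, balls of radius $r$ contain at
least $cr^3$ vertices for all $r\ge1$.
\end{definition}

The steps of the walk need not be edges of the graph in $(\mathrm{ii})$. A
homogeneous walk has period $d\in\{1,2\}$, and $\rho$ is the norm of $P$ on
$\ell^2(V)$ (see \cite{Woess}). We write $f_n^{*r}$ for the probability that the
$r$th return to $o$ occurs at time $n$. Powers such as $P^j(x,y)$ are matrix
powers. The letters $c,C$ denote positive constants that depend only on the walk
and may change from line to line.

\section{Relations between $u_n$, $f_n$ and $\cals_\Delta$}
\label{sec:relations}
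The first lemma records the standard monotonicity that comes from symmetry. Put
\[
 v_j=u_{2j},\qquad \lambda_j=v_{j+1}/v_j,\qquad j\in\Z_+ .
\]

\begin{lemma}[monotonicity]
\label{lem:mono}
For a homogeneous walk the following hold.\\
$(\mathrm{i})$ $0<\lambda_0\le\lambda_1\le\cdots$, and $\lambda_j\to\rho^2\le1$.
Moreover, $u_{2j+1}\le v_j$.\\
$(\mathrm{ii})$ $u_{n+d}/u_n\to\rho^d$.
\end{lemma}

Next we quote the transfer theorem for compound geometric distributions. It is
\cite[Theorem 5.1]{MW} with $a=1$ and $\Delta=(0,1]$. The implications that we
use, from $(\mathrm{i})$ and from $(\mathrm{ii})$, go back on the lattice to
Chover, Ney and Wainger \cite[Theorem 1]{CNW}.

\begin{lemma}[compound geometric distributions]
\label{lem:MW}
Let $0<p<1$, let $G$ be a distribution on $\Z_+$, and let
$F=(1-p)\sum_{r\ge0}p^rG^{*r}$. The following are equivalent.\\
$(\mathrm{i})$ $F\in\cals_\Delta$,\quad
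$(\mathrm{ii})$ $G\in\cals_\Delta$,\quad
$(\mathrm{iii})$ $G\in\call_\Delta$ and $F\{n\}\sim\frac{p}{1-p}\,G\{n\}$.
\end{lemma}

For a homogeneous walk with $U<\infty$, define two distributions on $\Z_+$ by
\begin{equation}
\label{eq:FG}
 F\{m\}=u_{dm}\rho^{-dm}/U,\qquad G\{m\}=f_{dm}\rho^{-dm}/\theta .
\end{equation}

\begin{proposition}
\label{prop:criterion}
Suppose that a homogeneous walk satisfies $u_ju_{n-j}\le\vep_ju_n$ for all
$1\le j\le n/2$, where $\sum_j\vep_j<\infty$. Then $U<\infty$, both $F$ and $G$
belong to $\cals_\Delta$, and \eqref{eq:main} holds.
\end{proposition}

To recognize the class $\calc$ we use the following known consequences of the
theorems of Gromov and Trofimov on polynomial growth; see
\cite[Sections 3 and 5]{Woess}. A group is virtually $\Z^k$ if it has a subgroup
of finite index isomorphic to $\Z^k$. The case $k=0$ is that of finite groups.

\begin{lemma}[growth]
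\label{lem:growth}
$(\mathrm{i})$ A connected, locally finite, vertex-transitive graph on which
simple random walk is transient has at least cubic growth.\\
$(\mathrm{ii})$ Let $\Lambda$ be a finitely generated group. If $\Lambda$ is
virtually $\Z^k$ for some $k\le2$, then every finitely supported symmetric random
walk on $\Lambda$ is recurrent. Otherwise its Cayley graphs have at least cubic
growth.
\end{lemma}

\section{Properties of the tilted kernels}
\label{sec:kernels}
Fix a homogeneous walk and an integer $M\ge1$. Put
\[
 Q=P^2,\qquad \lambda=\lambda_M,\qquad T=Q/\lambda,\qquad
 b_j=T^j(o,o)=\lambda^{-j}v_j .
\]
Since $b_{j+1}/b_j=\lambda_j/\lambda_M$, Lemma \ref{lem:mono} gives
\begin{equation}
\label{eq:mono}
 1=b_0\ge b_1\ge\cdots\ge b_M>0 .
\end{equation}
For an integer $k\ge1$ define
\begin{equation}
\label{eq:HL}
 H=\sum_{j=k}^{2k-1}T^j,\qquad
 L=\sum_{j=2k}^{4k-1}T^j=H(T^k+T^{2k}),\qquad
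 g=\sum_{j=0}^{k-1}b_j .
\end{equation}
The matrices $H$ and $L$ are symmetric and $\Gamma$-invariant, with non-negative
entries and summable rows. We also need the discrete Wronskian
\[
 W_{x,y}(w,w')=H(x,w)H(y,w')-H(x,w')H(y,w).
\]

\begin{lemma}[concatenation]
\label{lem:concat}
For all $x,z,w,w'\in V$,
\[
 H(x,w)H(z,w)\le gL(x,z)\quad\text{and}\quad
 H(x,w')Q(w,w')H(z,w)\le gL(x,z).
\]
\end{lemma}

\begin{lemma}[flux]
\label{lem:flux}
For all $x,y\in V$ and $A\subset V$,
\[
 \sum_{w\in A,\ w'\notin A}Q(w,w')W_{x,y}(w,w')\le L(x,y).
\]
\end{lemma}

These two lemmas combine into the central estimate of the paper.

\begin{proposition}[three-point inequality]
\label{prop:three}
For all $x,y,z\in V$,
\[
 \sum_{w,w'\in V}H(z,w)^2Q(w,w')^2W_{x,y}(w,w')^2
 \le 2\pi g^2L(x,y)L(y,z)L(z,x).
\]
\end{proposition}

Summing over $x$ and $y$ gives an inequality between return probabilities at
different times. Monotonicity reduces it to an inequality at a single time, with
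the following result.

\begin{proposition}[uniform decay]
\label{prop:decay}
For a walk in $\calc$ there is a constant $C$, independent of $M$, such that
\[
 \lambda_M^{-j}v_j\le Cj^{-9/8}\qquad\text{for all } 1\le j\le M .
\]
\end{proposition}

\begin{remark}\em
On hyperbolic groups, Gou\"ezel and Lalley \cite{GL} and Gou\"ezel
\cite{Gouezel} compare the second derivative of the Green function with the cube
of the first, by locating the center of a thin triangle. This suggested the form
of Proposition \ref{prop:three}, where the Wronskian locates the center and no
geometric assumption is needed. Integrating a Wronskian over the level sets of a
ratio of two solutions is a familiar device, used for example for Hardy weights
in \cite{DFP}. Testing subexponentiality by tilting with a monotone hazard rate
goes back to Pitman \cite{Pitman}. We have not optimized the exponent $9/8$,
since only summability is needed.
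\end{remark}

\section{Main results}
\label{sec:main}
\subsection{Transitive graph case}

\begin{theorem}
\label{thm:main}
For every walk in $\calc$ the following hold.\\
$(\mathrm{i})$ $u_ju_{n-j}\le Cj^{-9/8}u_n$ for all $1\le j\le n/2$.\\
$(\mathrm{ii})$ $U<\infty$, and the distributions $F$ and $G$ in \eqref{eq:FG}
belong to $\cals_\Delta$.\\
$(\mathrm{iii})$ $f_n/u_n\to(1-\theta)^2=U^{-2}>0$.
\end{theorem}

By Lemma \ref{lem:growth} $(\mathrm{i})$, Tang's conjectures on first returns
follow at once.

\begin{corollary}
\label{cor:graph}
On every transient, connected, locally finite, vertex-transitive graph, simple
random walk satisfies \eqref{eq:main}. So does every irreducible symmetric walk
on its vertices that is invariant under a transitive group of automorphisms of
the graph.
\end{corollary}

\subsection{Group case}
A symmetric walk on a group $\Gamma$ has $P(x,y)=\mu(x^{-1}y)$, where $\mu$ is a
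symmetric probability measure whose support generates $\Gamma$.

\begin{theorem}
\label{thm:group}
For a countably infinite group $\Gamma$ the following are equivalent.\\
$(\mathrm{i})$ Some finitely generated subgroup of $\Gamma$ is not virtually
$\Z^k$ for any $k\le2$.\\
$(\mathrm{ii})$ Every transient symmetric walk on $\Gamma$ satisfies
\eqref{eq:main}.\\
$(\mathrm{iii})$ Every transient symmetric walk on $\Gamma$ satisfies
$\liminf_n f_n/u_n>0$.
\end{theorem}

\begin{remark}\em
Condition $(\mathrm{i})$ holds for all non-amenable groups and for $\Z^k$ with
$k\ge3$. When it fails, as it does for $\Z$, the proof produces a symmetric walk
with
\[
 \rho=1,\qquad u_n\le e^{-\sqrt n},\qquad \liminf_n f_n/u_n=0 .
\]
Thus \eqref{eq:main} does not follow from monotonicity together with a polynomial
upper bound on $u_n\rho^{-n}$, of whatever order.
\end{remark}

Our proof uses symmetry throughout, and it leaves the following question open.

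\smallskip
\noindent
{\bf Problem}: Does \eqref{eq:main} hold for every irreducible finitely
supported walk, symmetric or not, on a finitely generated group of at least cubic
growth?

\section{Application}
\label{sec:application}
For $u_n>0$, let $\P_n=\P(\,\cdot\mid X_n=o)$ be the law of the bridge of length
$n$, and let $\E_n$ be the corresponding expectation.

\subsection{Returns of the bridge}
Let $N_n$ be the number of times $1\le j\le n$ with $X_j=o$. The next theorem
makes the picture of one big excursion precise.

\begin{theorem}
\label{thm:returns}
For every walk in $\calc$ the following hold.\\
$(\mathrm{i})$ $\P_n(X_j=o\text{ for some } m\le j\le n-m)\le Cm^{-1/8}$ for all
$m\ge1$.\\
$(\mathrm{ii})$ $\E_n[s^{N_n}]\to s(1-\theta)^2/(1-s\theta)^2$ for
$0<s<1/\theta$. In particular,
\[
 \P_n(N_n=r)\to r\theta^{r-1}(1-\theta)^2,\qquad r\ge1 .
\]
\end{theorem}

\subsection{Range of the bridge}
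Let $R_n^{(r)}$ be the number of points that occur at least $r$ times among
$X_1,\dots,X_n$. Thus $R_n^{(1)}$ is the size of the range.

\begin{theorem}
\label{thm:range}
Suppose that a homogeneous walk is recurrent or belongs to $\calc$. Then, for
every $r\ge1$,
\[
 \E_n\big|\,n^{-1}R_n^{(r)}-(1-\theta)\theta^{r-1}\big|\to0 .
\]
In particular, for simple random walk on any infinite, connected, locally finite,
vertex-transitive graph, $R_n^{(1)}/n\to1-\theta$ in $\P_n$-probability.
\end{theorem}

For the unconditioned walk the corresponding constant is the escape probability
$1-\sum_nf_n$ (see \cite{BIK}). Hence the two constants agree if and only if
$\rho=1$.

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
By the spectral theorem, $u_n=\int t^n\sigma(dt)$ for a probability measure
$\sigma$ on $[-\rho,\rho]$. Hence $u_{2j+1}\le v_j$, and the Cauchy--Schwarz
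inequality gives $v_j^2\le v_{j-1}v_{j+1}$. Also
$\lambda_0=\sum_xP(o,x)^2>0$. So $\lambda_j$ is positive and non-decreasing, and
its limit is $\lim_jv_j^{1/j}=\rho^2$. This proves $(\mathrm{i})$, and also
$(\mathrm{ii})$ when $d=2$.

Let $d=1$, and take an odd $\ell$ with $u_\ell>0$. By homogeneity the matrix
$D=P^\ell-u_\ell I$ has non-negative entries. For real $\phi\in\ell^2(V)$ we
therefore have
\[
 -\langle D\phi,\phi\rangle\le\langle D|\phi|,|\phi|\rangle
 \le(\rho^\ell-u_\ell)\|\phi\|^2 .
\]
So the spectrum of $P^\ell$ lies in $[2u_\ell-\rho^\ell,\rho^\ell]$, and $\sigma$
is carried by $[-\rho',\rho]$ for some $0<\rho'<\rho$. Consequently
$u_n=\int_{(0,\rho]}t^n\sigma(dt)+O((\rho')^n)$. The integral is log-convex in
$n$ and its $n$th root tends to $\rho$. Its successive ratios thus tend to
$\rho$, and so do those of $u_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
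For fixed $j$, Lemma \ref{lem:mono} gives $u_ju_{n-j}/u_n\to u_j\rho^{-j}$. Both
sides vanish if $d$ does not divide $j$. Hence $u_j\rho^{-j}\le\vep_j$ for
$j\ge1$, and $U<\infty$. By the symmetry $j\leftrightarrow n-j$ and dominated
convergence,
\[
 \frac1{u_n}\sum_{j=0}^nu_ju_{n-j}\to2U .
\]
Together with Lemma \ref{lem:mono} $(\mathrm{ii})$, this says that
$F\in\cals_\Delta$.

The renewal equation
\begin{equation}
\label{eq:renewal}
 u_n=\sum_{j=1}^nf_ju_{n-j},\qquad n\ge1,
\end{equation}
gives $\theta=1-1/U\in(0,1)$ and $F=(1-\theta)\sum_{r\ge0}\theta^rG^{*r}$. By
Lemma \ref{lem:MW}, $G\in\cals_\Delta$ and
\[
 (1-\theta)u_n\rho^{-n}\sim\frac{\theta}{1-\theta}\cdot
 \frac{f_n\rho^{-n}}{\theta}.
\]
This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concat}]
Run the chain with transition matrix $Q$ from $x$. Let $\tau$ be the first time
$i\ge k$ at which it is at $w$, and put $\varphi_i=\lambda^{-i}\P(\tau=i)$. By
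the Markov property, for $n\ge k$,
\begin{equation}
\label{eq:markov}
 \sum_{i=k}^n\varphi_iT^{n-i}(w,z)\le T^n(x,z),
\end{equation}
with equality when $z=w$. Since $T^j(w,w)=b_j$, the case of equality yields
\[
 H(x,w)=\sum_{n=k}^{2k-1}\sum_{i=k}^n\varphi_ib_{n-i}
 \le g\sum_{i=k}^{2k-1}\varphi_i .
\]
Let $\eta\in\{0,1\}$. Then
\[
 H(x,w)\,(T^\eta H)(w,z)\le
 g\sum_{i=k}^{2k-1}\ \sum_{j=k+\eta}^{2k-1+\eta}\varphi_iT^j(w,z)\le gL(x,z).
\]
In the last step we grouped the terms by $n=i+j\in[2k,4k-1]$ and used
\eqref{eq:markov}. The case $\eta=0$ is the first assertion. For the second, take
$\eta=1$ with $w'$ in place of $w$, and note that
$Q(w',w)H(w,z)\le(TH)(w',z)$ because $\lambda\le1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flux}]
The function $Q(w,w')W_{x,y}(w,w')$ is absolutely summable and antisymmetric in
$(w,w')$. Its sum over $A\times A$ is therefore zero, and we may let $w'$ run
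over all of $V$. Since $HQ=\lambda(H+T^{2k}-T^k)$, the sum in the lemma equals
\begin{align*}
 &\sum_{w\in A}\big\{H(x,w)(HQ)(y,w)-H(y,w)(HQ)(x,w)\big\}\\
 &\quad=\lambda\sum_{w\in A}\big\{H(x,w)(T^{2k}-T^k)(y,w)
   -H(y,w)(T^{2k}-T^k)(x,w)\big\}\\
 &\quad\le\lambda\sum_{w\in V}\big\{H(x,w)T^{2k}(y,w)+H(y,w)T^k(x,w)\big\}.
\end{align*}
By \eqref{eq:HL}, the last line is $\lambda L(x,y)\le L(x,y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}]
Write $W=W_{x,y}$, $\alpha=gL(x,z)$ and $\beta=gL(y,z)$. If $\alpha\beta=0$, then
Lemma \ref{lem:concat} shows that $H(z,w)Q(w,w')W(w,w')=0$ for all $w,w'$, and
there is nothing to prove. Otherwise, consider the plane vectors
\[
 \xi(w)=\big(H(x,w)/\alpha,\ H(y,w)/\beta\big),\qquad w\in V .
\]
Let $\omega(w)\in[0,\pi/2]$ be the polar angle of $\xi(w)$, with $\omega(w)=0$
if $\xi(w)=0$. Then
\begin{equation}
\label{eq:sine}
 W(w,w')=\alpha\beta\,|\xi(w)|\,|\xi(w')|\sin\big(\omega(w')-\omega(w)\big).
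\end{equation}
By Lemma \ref{lem:concat}, the vectors $H(z,w)\xi(w)$ and
$H(z,w)Q(w,w')\xi(w')$ lie in $[0,1]^2$. Each has length at most $\sqrt2$, so
\begin{equation}
\label{eq:angle}
 H(z,w)^2Q(w,w')\,|W(w,w')|\le2\alpha\beta\,|\omega(w')-\omega(w)| .
\end{equation}

Put $A_t=\{w:\omega(w)\le t\}$. By \eqref{eq:sine}, $W(w,w')\ge0$ whenever
$w\in A_t$ and $w'\notin A_t$. Tonelli's theorem and Lemma \ref{lem:flux} now
give
\begin{align*}
 \sum_{w,w'}Q(w,w')\,|W(w,w')|\,|\omega(w')-\omega(w)|
 &=2\int_0^{\pi/2}\sum_{w\in A_t,\ w'\notin A_t}Q(w,w')W(w,w')\,dt\\
 &\le\pi L(x,y).
\end{align*}
Multiply \eqref{eq:angle} by $Q(w,w')|W(w,w')|$ and sum over $w,w'$. The result
is at most $2\pi\alpha\beta L(x,y)$, as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
By \eqref{eq:mono} we may assume $M\ge12$. Let $1\le k\le M/12$, and put
$b=b_{4k}$ and $B=H^2(o,o)$. No constant below depends on $k$ or $M$.

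The number $B$ is a sum of $k^2$ terms $b_j$ with $j\le4k$. The numbers
$H^4(o,o)$ and $L^3(o,o)$ are sums of $k^4$ and $8k^3$ terms $b_j$, respectively,
with $4k\le j\le M$. Hence \eqref{eq:mono} gives
\begin{equation}
\label{eq:traces}
 B\ge k^2b,\qquad H^4(o,o)\le k^4b\le B^2/b,\qquad L^3(o,o)\le8k^3b .
\end{equation}
Define
\[
 \delta(w,w')=1-\frac{H^2(w,w')}{B}
 =\frac{\|H(w,\cdot)-H(w',\cdot)\|_2^2}{2B},\qquad
 \kappa=\sum_{w'}Q(w,w')^2\delta(w,w').
\]
Then $0\le\delta\le1$, and $\sqrt\delta$ satisfies the triangle inequality. By
homogeneity, $\kappa$ does not depend on $w$.

\smallskip
\noindent
{\bf [Upper bound for $\kappa$]}\
Expanding the square, we find
\[
 \sum_{x,y}W_{x,y}(w,w')^2=2\big(B^2-H^2(w,w')^2\big)\ge2B^2\delta(w,w').
\]
Take $z=o$ in Proposition \ref{prop:three} and sum over $x$ and $y$. Since
$\sum_wH(o,w)^2=B$, we obtain $2\kappa B^3\le2\pi g^2L^3(o,o)$. By
\eqref{eq:traces},
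\begin{equation}
\label{eq:upper}
 \kappa\,k^3b^2\le8\pi g^2 .
\end{equation}

\noindent
{\bf [Lower bound for $\kappa$]}\
Consider the graph in the definition of $\calc$. It has finitely many edges at
$o$. By irreducibility and invariance, there are $q>0$ and an integer $\ell\ge1$
such that the ends of any edge are joined by a path of at most $\ell$ steps, each
with $P$-probability at least $\sqrt q$. Call such steps good. For real $r>0$,
let $S(r)$ be the set of points that can be reached from $o$ in at most $r$ steps
$(w,w')$ with $Q(w,w')\ge q$. We claim that, for some $c_0>0$,
\begin{equation}
\label{eq:S}
 |S(r)|\ge c_0r^3\qquad\text{for all } r>0 .
\end{equation}

Indeed, for an integer $m\ge1$, at least $cm^3$ points can be reached from $o$ in
at most $\ell m$ good steps. For at least half of these points, the numbers of
steps have the same parity. If that parity is odd, put one fixed good step ending
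at $o$ in front of each path. In either case, at least $cm^3/2$ points can be
reached from a single vertex by an even number of good steps, at most $2\ell m$.
Grouping the steps in pairs and using homogeneity, we get
$|S(\ell m)|\ge cm^3/2$. Since $S(r)$ increases with $r$ and always contains $o$,
this proves \eqref{eq:S}.

By \eqref{eq:traces}, $\sum_yH^2(o,y)^2=H^4(o,o)\le B^2/b$. So at most $4/b$
points $y$ satisfy $H^2(o,y)\ge B/2$. Choose $r$ with $c_0r^3=8/b$. By
\eqref{eq:S}, some $y\in S(r)$ has $\delta(o,y)>1/2$. On the other hand, every
step with $Q(w,w')\ge q$ has $\delta(w,w')\le\kappa/q^2$. The triangle inequality
then gives $\delta(o,y)\le r^2\kappa/q^2$. Therefore
\begin{equation}
\label{eq:lower}
 \kappa\ge\frac{q^2}{2r^2}=c\,b^{2/3}.
\end{equation}

\noindent
{\bf [Conclusion]}\
Put $g_*=\sum_{j=0}^Mb_j$, so that $g\le g_*<\infty$. By \eqref{eq:upper} and
\eqref{eq:lower}, $k^3b_{4k}^{8/3}\le Cg_*^2$. For $12\le j\le M$, take
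$k=\lfloor j/12\rfloor\ge j/24$. Then \eqref{eq:mono} yields
\begin{equation}
\label{eq:boot}
 b_j\le b_{4k}\le Cg_*^{3/4}j^{-9/8}.
\end{equation}
Summing over $j$, and using $b_j\le1$ for $j<12$, we get
$g_*\le12+Cg_*^{3/4}$. Hence $g_*$ is bounded independently of $M$. Substituting
this bound into \eqref{eq:boot} completes the proof.
\end{proof}

\section{Proofs for Sections \ref{sec:main} and \ref{sec:application}}
\label{sec:proofs:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:criterion}, it suffices to prove $(\mathrm{i})$. We
always have $u_ju_{n-j}\le u_n$. So we may assume that $j\ge2$ and that $n$ is a
large multiple of $d$. Put
\[
 N=\lfloor n/2\rfloor,\qquad M=\lfloor N/2\rfloor,\qquad i=\lfloor j/2\rfloor .
\]
Then $1\le i\le M\le N-i$, $i\ge j/3$, and
$\lfloor(n-j)/2\rfloor\ge N-i-1$. Lemma \ref{lem:mono} gives
\[
 u_j\le v_i,\qquad u_{n-j}\le v_{N-i-1}\le v_{N-i}/\lambda_0,\qquad
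 u_n\ge cv_N .
\]
It also gives
$v_N/v_{N-i}=\lambda_{N-i}\cdots\lambda_{N-1}\ge\lambda_M^i$. Hence, by
Proposition \ref{prop:decay},
\[
 \frac{u_ju_{n-j}}{u_n}\le C\lambda_M^{-i}v_i\le Cj^{-9/8}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
{\bf $[\,(\mathrm{i})$ implies $(\mathrm{ii})\,]$}\
Let $S$ be a finite symmetric generating set of the subgroup in $(\mathrm{i})$.
Join $x$ to $xs$ for all $x\in\Gamma$ and $s\in S$. This graph is invariant under
left multiplication, and it has at least cubic growth by Lemma \ref{lem:growth}
$(\mathrm{ii})$. So every symmetric walk on $\Gamma$ belongs to $\calc$, and
Theorem \ref{thm:main} applies. Clearly $(\mathrm{ii})$ implies
$(\mathrm{iii})$.

\smallskip
\noindent
{\bf $[\,(\mathrm{iii})$ implies $(\mathrm{i})\,]$}\
Suppose that $(\mathrm{i})$ fails. We construct finite symmetric sets
$S_1\subset S_2\subset\cdots$ such that $|S_i|\ge\exp(2^i)$ and $S_i$ contains
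the identity and the $i$th element of a fixed enumeration of $\Gamma$. Let $m_i$
be the uniform distribution on $S_i$, and put
\[
 \mu=\sum_{l=1}^\infty2^{-l}m_l,\qquad t_i=1-2^{-i},\qquad
 \mu_i=t_i^{-1}\sum_{l=1}^i2^{-l}m_l .
\]

Choose $S_1$ subject to these conditions, and suppose that $S_1,\dots,S_i$ have
been chosen. Let $u^{(i)}_n$ be the return probabilities of the $\mu_i$-walk on
the subgroup generated by $S_i$. This walk is aperiodic, and it is recurrent by
Lemma \ref{lem:growth} $(\mathrm{ii})$. So $\sum_nu^{(i)}_n=\infty$, and
$u^{(i)}_{n+1}/u^{(i)}_n\to1$ by Lemma \ref{lem:mono}. By Fatou's lemma we can
choose $n_i$ with
\[
 \sum_{j=1}^{n_i}u^{(i)}_ju^{(i)}_{n_i-j}\ge i\,u^{(i)}_{n_i}.
\]
Now choose $S_{i+1}$ subject to the conditions above and so large that
$1/|S_{i+1}|\le t_i^{n_i}u^{(i)}_{n_i}$.

Generate each step of the $\mu$-walk by first drawing an index $l$ with
probability $2^{-l}$ and then sampling from $m_l$. The first $n$ indices are all
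at most $i$ with probability $t_i^n$. Given the indices, if one of them equals
$l$, the return probability is at most $1/|S_l|$. Hence, for $n\ge1$,
\begin{equation}
\label{eq:sandwich}
 t_i^nu^{(i)}_n\le u_n\le t_i^nu^{(i)}_n+1/|S_{i+1}| .
\end{equation}
The lower bound shows that $\rho=1$. Splitting according to the largest index,
and using $n2^{-l}+2^{l-1}\ge\sqrt n$, we also get
\[
 u_n\le\sum_{l\ge1}\frac{t_l^n}{|S_l|}
 \le\sum_{l\ge1}\exp(-n2^{-l}-2^l)
 \le e^{-\sqrt n}\sum_{l\ge1}\exp(-2^{l-1})\le e^{-\sqrt n}.
\]
So the $\mu$-walk is transient. By \eqref{eq:sandwich} and our choices,
\begin{equation}
\label{eq:blowup}
 \sum_{j=1}^{n_i}u_ju_{n_i-j}\ge i\,t_i^{n_i}u^{(i)}_{n_i}\ge\frac i2\,u_{n_i}.
\end{equation}

Since $\mu$ has full support, $f_j>0$ for every $j\ge1$. If
$\liminf_nf_n/u_n$ were positive, we would therefore have $f_j\ge cu_j$ for all
$j\ge1$. Then \eqref{eq:renewal} would give
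$u_n\ge c\sum_{j=1}^nu_ju_{n-j}$ for all $n\ge1$, contradicting
\eqref{eq:blowup}. Thus $(\mathrm{iii})$ fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:returns}]
Since $\P_n(X_j=o)=u_ju_{n-j}/u_n$, assertion $(\mathrm{i})$ follows by summing
the bound in Theorem \ref{thm:main} $(\mathrm{i})$.

For $(\mathrm{ii})$, note that $\P_n(N_n=r)=f_n^{*r}/u_n$. We know that
$G\in\cals_\Delta$, so Lemma \ref{lem:MW} with $p=s\theta$ gives
\[
 \sum_{r\ge1}s^rf_n^{*r}=\rho^n\sum_{r\ge1}(s\theta)^rG^{*r}\{n/d\}
 \sim\frac{s\theta\,\rho^n}{(1-s\theta)^2}\,G\{n/d\}
 =\frac{s}{(1-s\theta)^2}\,f_n .
\]
Divide by $u_n$ and apply \eqref{eq:main}. The last assertion follows from the
continuity theorem for generating functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $Z_r$ be the number of times $1\le k\le n$ such that $X_k$ is visited at least
$r$ more times during $(k,n]$. A point visited $a$ times contributes
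$\max(a-r,0)$ to $Z_r$. Hence $Z_0=n$ and $R_n^{(r)}=Z_{r-1}-Z_r$. It suffices to
show that $\E_n|Z_r/n-\theta^r|\to0$ for each $r\ge1$.

For $k,j\ge1$ with $k+j\le n$, let $A_{k,j}$ be the event that the $r$th return to
$X_k$ after time $k$ occurs at time $k+j$. For fixed $k$ these events are
disjoint, and $Z_r=\sum_{k,j}{\bf 1}_{A_{k,j}}$. The Markov property and
homogeneity give
\[
 \P_n(A_{k,j})=f_j^{*r}\frac{u_{n-j}}{u_n},\qquad
 \P_n(A_{k,j}\cap A_{k',j'})=f_j^{*r}f_{j'}^{*r}\frac{u_{n-j-j'}}{u_n}
 \quad\text{if } k+j\le k' .
\]

Fix $m\ge1$. Let $Z'$ be the part of the sum for $Z_r$ in which $j\le m$, and put
$\gamma_m=\sum_{j\le m}f_j^{*r}\rho^{-j}$. Pairs with $|k-k'|<m$ contribute at
most $2mn$ to $(Z')^2$. So Lemma \ref{lem:mono} $(\mathrm{ii})$ yields
$\E_n[Z'/n]\to\gamma_m$ and $\E_n[(Z'/n)^2]\to\gamma_m^2$. Therefore
\begin{equation}
\label{eq:short}
 \E_n|Z'/n-\gamma_m|\to0 .
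\end{equation}
Moreover, $\gamma_m\uparrow\theta^r$ as $m\to\infty$.

If the walk is recurrent, then $\rho=\theta=1$. The claim follows from
\eqref{eq:short} and $Z'\le Z_r\le n$.

If the walk belongs to $\calc$, we use $f_j^{*r}\le u_j$ and Theorem
\ref{thm:main} $(\mathrm{i})$. Splitting the sum at $n/2$, we obtain
\begin{align*}
 \frac{\E_n[Z_r-Z']}{n}
 &\le\sum_{m<j<n}\frac{n-j}{n}\cdot\frac{u_ju_{n-j}}{u_n}\\
 &\le C\sum_{j>m}j^{-9/8}+\frac Cn\sum_{1\le i\le n/2}i^{-1/8}
 \le C\big(m^{-1/8}+n^{-1/8}\big).
\end{align*}
Combine this with \eqref{eq:short}, and let $n\to\infty$ and then $m\to\infty$.

Finally, by Lemma \ref{lem:growth} $(\mathrm{i})$, simple random walk on a graph
as in the statement falls under one of these two cases.
\end{proof}

\end{document}
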